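\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb,hyperref}

\let\phi=\varphi
\let\p\partial
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\G{\mathcal G}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{df}[thm]{Definition}

\renewcommand{\thesubsection}{\arabic{subsection}}
\numberwithin{equation}{subsection}

\begin{document}

\title{Bounded domination of contact isotopies in $ST^*M$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed manifold that fibres over a non-trivial product or, in dimension
at least three, over the circle. We prove that every contact isotopy of $ST^*M$ is
dominated by a fixed number of conjugates of an arbitrarily short positive one.
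The same is true for the contact boundary of any product of two Liouville manifolds.
Hence, there are closed orderable contact manifolds on which every bi-invariant metric
compatible with the order, including the oscillation metric of Colin and Sandon, is bounded.
\end{abstract}

\maketitle

\subsection{Introduction}
Let $Y$ be a closed co-oriented contact manifold and let $\G=\G(Y)$ be the universal
cover of the identity component of its contactomorphism group. An element of $\G$ is
{\it non-negative\/} or {\it positive\/} if it can be generated by a contact Hamiltonian
with that sign. We write $\phi\preceq\psi$ if $\psi\phi^{-1}$ is non-negative, and $Y$ is
{\it orderable\/} if $\preceq$ is a partial order~\cite{ElPo}. Completing the work of
Eliashberg, Kim, and Polterovich~\cite{ElKiPo}, Chernov and Nemirovski~\cite[Corollary~9.1]{ChNe}
proved that the spherical cotangent bundle $ST^*M$ of every closed manifold is orderable.
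The order was introduced as a source of bi-invariant geometry on $\G$, in place of
Hofer's metric. Our main result is that for many $M$ this geometry has no large scale.

\begin{thm}
\label{main}
Let $M$ be a closed connected $n$-manifold that fibres either over a product of two
closed manifolds of positive dimension or, provided that $n\ge 3$, over the circle.
Put $k=24n+18$. Then for every $\phi\in\G(ST^*M)$ and every positive $\theta\in\G(ST^*M)$
there exist $g_1,\dots,g_k\in\G(ST^*M)$ such that
\begin{equation}
\label{dom}
\phi\preceq g_1\theta g_1^{-1}\cdots g_k\theta g_k^{-1}.
\end{equation}
\end{thm}

The fibre is allowed to be a point, so all tori of dimension at least two are covered.
Let us call $Y$ {\it boundedly dominated\/} if there is a number $k$ such that
\eqref{dom} can be achieved for all $\phi$ and all positive $\theta$ in $\G(Y)$.
This property is not peculiar to cotangent bundles.

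\begin{thm}
\label{product}
Let $W_1$ and $W_2$ be connected Liouville manifolds of finite type and positive dimension.
Then the ideal contact boundary of $W_1\times W_2$ is boundedly dominated.
\end{thm}

Unbounded bi-invariant metrics on contactomorphism groups were constructed by
Sandon~\cite{Sa}, Zapolsky~\cite{Za}, Colin and Sandon~\cite{CoSa}, and Fraser,
Polterovich, and Rosen~\cite{FrPoRo}, see also~\cite{AlAr}. Monotone quasimorphisms go back
to Givental~\cite{Gi}, see also~\cite{BoZa}. The closed manifolds in these works carry
positive loops of contactomorphisms. The oscillation metric of~\cite{CoSa}, however, is a
genuine metric whenever $Y$ is orderable, and one may ask whether orderability alone makes
it unbounded. An affirmative answer would imply the Weinstein conjecture, see
Remark~\ref{weinstein}. Theorem~\ref{main} shows that the answer is negative already
for the standard $T^3=ST^*T^2$, and it also rules out monotone quasimorphisms,
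see~\S\ref{metrics}. We know of no earlier example of a closed orderable manifold with
bounded oscillation metric. An application to positive loops is given in~\S\ref{loops}.

Some hypothesis on $M$ is needed, because the conclusion of Theorem~\ref{main} fails
if $M$ has a periodic geodesic flow, see Example~\ref{zoll}. In dimension three, it
therefore fails for all spherical space forms, whereas it holds for a finite cover of
every closed hyperbolic manifold by Agol's virtual fibring theorem~\cite{Ag}.
We do not obtain a complete classification of the manifolds $M$ for which it holds.
For instance, surfaces of higher genus remain open. Neither do we prove anything about
metrics that are not compatible with the order.

The proofs use no Floer theory or generating functions. The order allows us to replace
a given isotopy by a much faster one that leaves some auxiliary variable almost unchanged.
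This faster isotopy is dominated by a fixed number of pieces with displaceable supports,
and the commutator trick of Burago, Ivanov, and Polterovich~\cite{BuIvPo} applies to each piece.
That trick was used for contactomorphisms in~\cite{FrPoRo}. The closest earlier argument is
due to Hedicke and Shelukhin~\cite{HeSh}, who prove non-orderability by bounding the contact
Hofer norm of isotopies supported away from the skeleton of a page and then splitting a Reeb
flow into such isotopies. The covering in~\S\ref{tubes} is a simple instance of the long thin
covers of Bartels, L\"uck, and Reich~\cite{BaLuRe} and Kasprowski and R\"uping~\cite{KaRu}.

Manifolds and maps are of class $C^\infty$ throughout, except that isotopies
may be piecewise smooth in time.

\subsection{Comparison of contact isotopies}
\label{comparison}
A contact isotopy of $Y$ lifts to an $\R_+$-equivariant Hamiltonian isotopy of the
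symplectisation $SY$. By a {\it Hamiltonian\/} we mean a function on $SY$ that is
homogeneous of degree one. Subsets of $Y$, functions on $Y$, and contactomorphisms are
denoted by the same letters as their lifts to $SY$. If $Y=ST^*M$, then $SY$ is the complement
of the zero section in $T^*M$, and the lift of the flow of a vector field $X$ on $M$ has
the Hamiltonian $p(X)$, where $p\in T^*M$.

An isotopy $\{\phi_t\}_{t\in[0,1]}$ always starts at the identity, and $\phi$ stands for its
class in~$\G$. For an open set $U\subset Y$, we let $\G(U)\subset\G$ be the subgroup of
classes generated by Hamiltonians with compact support in~$U$.

If $\phi_t$ and $\psi_t$ have Hamiltonians $H_t$ and $K_t$, then $\phi_t\psi_t$ has the Hamiltonian
\begin{equation}
\label{comp}
H_t+K_t\circ\phi_t^{-1}.
\end{equation}
It follows that $\preceq$ is transitive and invariant under left and right translations.
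Since $\phi_t^{-1}\psi_t$ is generated by $(K_t-H_t)\circ\phi_t$, it also follows that
\begin{equation}
\label{mono}
H_t\le K_t\ \text{ for all } t\quad\Longrightarrow\quad \phi\preceq\psi.
\end{equation}
Fix a positive autonomous Hamiltonian $r$ and denote its flow by $R_t$.

\begin{df}
For $\phi\in\G$, let $\nu(\phi)$ be the least integer $k\ge 0$ such that, for every $\delta>0$,
some product of $k$ conjugates of $R_\delta$ is $\succeq\phi$.
If there is no such integer, put $\nu(\phi)=\infty$.
\end{df}

The function $\nu$ is monotone, subadditive, and invariant under conjugation.
By~\eqref{mono}, each element of $\G$ is $\preceq R_T$ for large $T$ and each positive element
is $\succeq R_\delta$ for small $\delta>0$. Thus, {\it to show that $Y$ is boundedly dominated
with constant $k$, it is enough to prove that $\nu(R_T)\le k$ for all $T>0$.}

\begin{lem}
\label{absorb}
Let $C\subset Y$ be a closed set and let $\phi_t$ be an isotopy preserving $C$
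whose Hamiltonian satisfies $H_t>Tr$ on $C$ for all $t\in[0,1]$.
Then $R_T\preceq\phi\psi$ for some $\psi\in\G(Y\setminus C)$.
\end{lem}

\begin{proof}
The points $\phi_t^{-1}(x)$ with $t\in[0,1]$ and $H_t(x)\le Tr(x)$ form a compact subset $E$
of $Y\setminus C$. Take a Hamiltonian $K\ge 0$ that has compact support in $Y\setminus C$ and is
positive on~$E$. If $c$ is large, then $H_t+cK\circ\phi_t^{-1}\ge Tr$ everywhere.
By \eqref{comp} and \eqref{mono}, the class $\psi$ generated by $cK$ has the required property.
\end{proof}

\subsection{Commutators}
Our convention is $[a,b]=aba^{-1}b^{-1}$. The following lemma allows us to do without
the perfectness of contactomorphism groups.

\begin{lem}
\label{comm}
Let $U\subset Y$ be open. For every $\psi\in\G(U)$ there is a product $c$ of commutators
of elements of $\G(U)$ such that $\psi\preceq c$.
\end{lem}

\begin{proof}
Take a Darboux chart in $U$ with the contact form $\alpha=dz-y\,dx$. The dilations
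$D_\lambda(x,y,z)=(\lambda x,\lambda y,\lambda^2z)$ multiply $\alpha$ by $\lambda^2$.
Let $G\ge 0$ be a non-increasing function of $|x|^2+|y|^2+z^2$ that is positive at the origin
and supported in a small ball. Using $\alpha$, we regard $G$ as a Hamiltonian and denote its
flow by~$g_t$. Cutting off the dilations outside the ball, we get an element $f\in\G(U)$
acting on the ball as $D_{1/2}$. The Hamiltonian $G\circ f^{-1}$ corresponds to the function
$\frac14G\circ D_2$, so $G\circ f^{-1}\le\frac14G$. As $G$ is preserved by its own flow,
the path $t\mapsto[g_t,f]$ has the Hamiltonian
$$
G-G\circ f^{-1}\circ g_t^{-1}\ge\tfrac34G.
$$
Hence, $g_{3t/4}\preceq[g_t,f]$ for all $t\ge 0$.

Now let $\psi$ be generated by a Hamiltonian supported in a compact set $E\subset U$.
Choose functions $G^1,\dots,G^l$ of the above kind whose sum is positive on $E$, and let
$g^1_t,\dots,g^l_t$ be their flows. For small $\tau>0$, the path $g^1_t\cdots g^l_t$, $t\in[0,\tau]$,
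has a non-negative Hamiltonian that is positive on~$E$. Repeating this path $N$ times
in unit time multiplies the lower bound for its Hamiltonian on $E$ by a factor proportional
to~$N$. So $\psi\preceq(g^1_\tau\cdots g^l_\tau)^N$ for large $N$ by~\eqref{mono},
and each $g^i_\tau$ is dominated by a commutator.
\end{proof}

\subsection{Thin sets}
\label{thinsets}

\begin{df}
An open set $U\subset Y$ is {\it thin\/} if for every compact $E\subset U$ there is a contact
flow $\sigma_s$ on $Y$ with the following property. For each $\eta\in(0,1)$, some $g\in\G$ satisfies
$$
\sigma_s(g(E))\cap g(E)=\varnothing\quad\text{ for all } s\in[\eta,1].
$$
\end{df}

\begin{exm}
\label{cyl}
Call an open subset $U$ of a closed manifold $M$ a {\it cylinder\/} if it is diffeomorphic
to $V\times\R$ for some manifold $V$, which need not be compact or connected.
Then $ST^*U$ is thin in $ST^*M$. Indeed, a compact subset of $ST^*U$ lies over $V'\times[-c,c]$
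with $V'$ compact. Let $u$ be the coordinate on~$\R$. For $\sigma_s$, take the lift of the flow of
a compactly supported vector field equal to $\p_u$ on $V'\times[-2,2]$. For $g$, take the lift of
a compactly supported isotopy compressing $V'\times[-c,c]$ into $V'\times(-\eta/2,\eta/2)$.\qed
\end{exm}

The algebra in the next proof is borrowed from~\cite{BuIvPo}.

\begin{prop}
\label{thin}
If $U$ is thin, then $\nu\le 6$ on $\G(U)$.
\end{prop}

\begin{proof}
By Lemma~\ref{comm}, we need only consider an element $c=c_1\cdots c_m$, where $c_j=[a_j,b_j]$
and all $a_j,b_j$ are represented by isotopies supported in a compact set $E\subset U$.
Let $\sigma_s$ be a flow provided for $E$ by the definition of a thin set.
Given $\delta>0$, choose $\eta$ so small that $(2m+1)\eta\le 1$ and $\sigma_s\preceq R_\delta$
for $|s|\le(m+1)\eta$. After a conjugation, we may assume that $\sigma_s(E)\cap E=\varnothing$
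for $s\in[\eta,1]$. Put $f=\sigma_\eta$ and $f'=\sigma_{(m+1)\eta}$. The sets
$E,f(E),\dots,f^m(E)$ are pairwise disjoint, and their union is displaced by~$f'$.

Write $x^{(j)}=f^jxf^{-j}$ and $d_j=c_{j+1}\cdots c_m$, so that $d_0=c$ and $d_m=1$. Define
$$
a=\prod_{j=1}^m a_j^{(j)},\qquad b=\prod_{j=1}^m b_j^{(j)},\qquad d=\prod_{j=0}^{m} d_j^{(j)}.
$$
Classes of isotopies with disjoint supports commute in~$\G$. Therefore
$$
[a,b]=\prod_{j=1}^m c_j^{(j)}\qquad\text{and}\qquad
[d,f]=c\prod_{j=1}^m\bigl(d_jd_{j-1}^{-1}\bigr)^{(j)}=c\prod_{j=1}^m\bigl(c_j^{-1}\bigr)^{(j)},
$$
whence $c=[d,f]\,[a,b]$. The element $f'a^{-1}f'^{-1}$ commutes with $a$ and $b$, so that
$[a,b]=[[a,f'],b]$. Thus, $c$ is a product of two conjugates of $f^{\pm1}$ and four conjugates
of $f'^{\pm1}$. Each of these is $\preceq$ a conjugate of~$R_\delta$.
\end{proof}

We shall apply this proposition to flows that are defined only on an open part of~$Y$.

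\begin{lem}
\label{cutoff}
Let $Y'\subset Y$ be open and let $H^1,\dots,H^k$ be non-negative autonomous Hamiltonians on $Y'$
with complete flows $\phi^1_t,\dots,\phi^k_t$. Suppose that the support of each $H^j$ in $Y'$ is
contained in a thin subset of $Y$. Denote by
$$
H_t=\sum_{j=1}^k H^j\circ(\phi^1_t\cdots\phi^{j-1}_t)^{-1},\qquad t\in[0,1],
$$
the Hamiltonian of $\phi^1_t\cdots\phi^k_t$. If $\psi$ is generated by a Hamiltonian $K_t\le H_t$
with compact support in $Y'$, then $\nu(\psi)\le 6k$.
\end{lem}

\begin{proof}
Let $E\subset Y'$ be a compact set containing the supports of all $K_t$. The points
$\phi^k_{-s_k}\cdots\phi^1_{-s_1}(x)$ with $x\in E$ and $s_j\in[0,1]$ form a compact subset of~$Y'$.
Choose a compactly supported function $\kappa:Y'\to[0,1]$ equal to $1$ near this subset.
The product of the flows of $\kappa H^1,\dots,\kappa H^k$ has a non-negative Hamiltonian
that coincides with $H_t$ on~$E$. So this product is $\succeq\psi$ by~\eqref{mono}.
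Proposition~\ref{thin} applies to each of its $k$ factors.
\end{proof}

\subsection{Motion along the fibres}
Let $\pi:M\to B$ be a fibration of closed manifolds with $\dim B\ge 1$ and put $Y=ST^*M$. Denote by
$$
C_\pi=\{p\in Y\mid p|_{\ker d\pi}=0\}
$$
the set of covectors pulled back from the base.

\begin{prop}
\label{vertical}
$\nu\le 6(\dim B+1)$ on $\G(Y\setminus C_\pi)$.
\end{prop}

\begin{proof}
Choose a Riemann metric on $M$ and let $A(p)$ be the norm of $p|_{\ker d\pi}$. This is a smooth
positive Hamiltonian on $Y'=Y\setminus C_\pi$. Its flow moves base points along the fibres of $\pi$,
so it Poisson commutes with all functions pulled back from~$B$.

Using a triangulation, cover $B$ by $\dim B+1$ open sets each of which is a disjoint union of
open discs. Their pre-images in $M$ are cylinders. Let $\{\chi_j\}$ be a subordinate
partition of unity and put
$$
H^j=T\,(\chi_j\circ\pi)\,A,\qquad T>0.
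$$
These Hamiltonians commute with each other and with~$A$.

Let us check that their flows are complete on~$Y'$. If a vector field $X$ on $M$ projects to a
vector field on $B$, then its flow preserves $\ker d\pi$. Hence, the Poisson bracket of $p(X)$ and
$H^j$ depends only on $p|_{\ker d\pi}$ and is bounded by a multiple of~$A$. Finitely many such
vector fields span~$TM$. So $A$ is constant along a trajectory of $H^j$ and $|p|$ grows at most linearly,
which proves completeness.

The product of the flows has the Hamiltonian $\sum_j H^j=TA$. For large $T$, it majorises any given
Hamiltonian with compact support in~$Y'$. It remains to apply Example~\ref{cyl} and Lemma~\ref{cutoff}.
\end{proof}

\subsection{Long tubes}
\label{tubes}
Let $\pi:M\to\R/\Z$ be a fibration of a closed manifold of dimension $n\ge 3$ and put $\Sigma=\pi^{-1}(0)$.
Choose a vector field $X$ with $d\pi(X)=1$. Its flow will be denoted by $F_t$ and its return map
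by $h=F_1|_\Sigma$. Every diffeomorphism of $\Sigma$ close to $h$ is the return map of another such
field. By the Kupka--Smale theorem, we may therefore assume that $h$ has finitely many periodic
points of each period. For $J\subset\R$ and $V\subset M$, we write $F_J(V)=\bigcup_{t\in J}F_t(V)$.

Two facts about the topological dimension of separable metric spaces will be used,
see~\cite[Chapter~III]{HuWa}. First, a countable union of closed subsets of dimension $\le e$ has
dimension $\le e$. Second, each point of a subspace $S$ of dimension $\le e$ has arbitrarily small
open neighbourhoods in the ambient space whose boundaries meet $S$ in sets of dimension $\le e-1$.
As usual, only the empty set has dimension~$-1$.

\begin{lem}
\label{marker}
Let $S\subset\Sigma$ be a compact set of dimension $\le e$, $e\ge 0$, containing no periodic points
of period $\le N$. Then there is an open set $W\subset\Sigma$ such that
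\begin{itemize}
\item[a)] $W\cap h^m(W)=\varnothing$ for $0<|m|\le N${\rm ;}
\item[b)] the compact set $S\setminus\bigcup_{|m|\le N}h^m(W)$ has dimension $\le e-1$.
\end{itemize}
\end{lem}

\begin{proof}
The invariant set $S^*=\bigcup_{m\in\Z}h^m(S)$ has dimension $\le e$. Cover $S$ by open sets
$B_1,\dots,B_l\subset\Sigma$ such that each $B_i$ satisfies (a) and $\dim(\p B_i\cap S^*)\le e-1$.
Define inductively
$$
W_i=B_i\setminus\bigcup_{j<i}\ \bigcup_{|m|\le N}h^m(\overline{W_j})
$$
and put $W=\bigcup_iW_i$. Property (a) is immediate. By induction, each $\p W_i$ is contained in
a finite union of sets of the form $h^m(\p B_j)$. A point of $S\cap B_i$ lies either in $W_i$ or in
$h^m(\overline{W_j})$ with $j<i$ and $|m|\le N$. So the set in (b) is covered by finitely many compact
sets $S\cap h^m(\p B_j)\subset h^m(\p B_j\cap S^*)$, all of dimension $\le e-1$.
\end{proof}

\begin{lem}
\label{cover}
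For every $L>0$, there are open sets $V_0,\dots,V_{4n}$ covering $M$ and cylinders $U_0,\dots,U_{4n}\subset M$
such that $F_{[-L,L]}(V_j)\subset U_j$ for all~$j$.
\end{lem}

\begin{proof}
We may assume that $L$ is an integer. Put $N=6L$ and let $P\subset\Sigma$ be the finite set of periodic
points of period $\le N$. Let $U_0$ be a tubular neighbourhood of the union of the closed orbits
through~$P$. A vector bundle of rank $n-1\ge 2$ over a circle has a nowhere vanishing section,
so $U_0$ is a cylinder. Choose a neighbourhood $O$ of $P$, open in $\Sigma$, such that
$F_{[-L-1,L+1]}(O)\subset U_0$, and put $V_0=F_{(-1,1)}(O)$.

Apply Lemma~\ref{marker} to $\Sigma\setminus O$, then to the set left over in~(b), and so on.
After $n$ steps nothing is left. We obtain open sets $W^1,\dots,W^n$ satisfying (a) whose
iterates $h^m(W^i)$, $|m|\le N$, cover $\Sigma\setminus O$. Hence, $M$ is the union of $V_0$ and the
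sets $F_{(-N-1,N+1)}(W^i)$.

The interval $(-N-1,N+1)$ can be covered by four open intervals $J$ of length~$4L$.
We take the $4n$ sets $F_J(W^i)$ for $V_1,\dots,V_{4n}$. The enlarged interval $J'=J+[-L,L]$ is
open of length $N$, so the flow embeds $W^i\times J'$ into $M$ by~(a). Its image is the required cylinder.
\end{proof}

\subsection{Motion across the fibres}
We keep the notation of \S\ref{tubes} and put $Y'=\{p\in ST^*M\mid p(X)\ne 0\}$.

\begin{prop}
\label{horizontal}
$\nu\le 6(4n+1)$ on $\G(Y')$.
\end{prop}

\begin{proof}
Let $T>0$ and $k=4n+1$. Apply Lemma~\ref{cover} with $L=3kT$ and choose compact sets $E_j\subset V_j$
that still cover~$M$. Let $\beta_j:M\to[0,1]$ be a function equal to $1$ on $F_{[-2kT,2kT]}(E_j)$ and
supported in the open set $F_{[-2kT,2kT]}(V_j)$. Its average
$$
\chi_j=\frac1{2kT}\int_{-kT}^{kT}\beta_j\circ F_s\,ds
$$
is supported in $U_j$, equals $1$ on $F_{[-kT,kT]}(E_j)$, and satisfies $|X\chi_j|\le\frac1{2kT}$.

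Consider the Hamiltonians $H^j=T\chi_j\,|p(X)|$ on $Y'$. On the set $\{\pm p(X)>0\}$, the flow of $H^j$ is
the lift of the flow of $\pm T\chi_jX$. In particular, it is complete. In time at most one, it moves
the base point along an orbit of $X$ by a time at most~$T$. The derivative of $\log|p(X)|$ along it
has absolute value $T|X\chi_j|\le\frac1{2k}$.

Let $p\in Y'$ lie over a point of~$E_j$. The covector $p'$ obtained from $p$ by applying fewer than $k$
of these flows, each for a time in $[-1,0]$, lies over $F_{[-kT,kT]}(E_j)$ and satisfies
$|p'(X)|\ge e^{-1/2}|p(X)|$. Thus, $H^j(p')\ge\frac T2|p(X)|$. It follows that the Hamiltonian of the
product of all $k$ flows is at least $\frac T2|p(X)|$ on~$Y'$. Since $T$ is arbitrary, the claim follows
from Example~\ref{cyl} and Lemma~\ref{cutoff}.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Let $\pi:M\to B$ be the given fibration and let $Y=ST^*M$. In both cases, we shall find isotopies
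$\phi_t$ that preserve $C_\pi$, have arbitrarily large Hamiltonians on it, and satisfy a fixed bound
on~$\nu(\phi)$. Lemma~\ref{absorb} and Proposition~\ref{vertical} will then give
\begin{equation}
\label{final}
\nu(R_T)\le\nu(\phi)+6(\dim B+1).
\end{equation}

Suppose first that $B$ is the circle and $n\ge 3$. Take $X$ as in \S\ref{tubes}. The set $C_\pi$ is
the union of the graphs of $d\pi$ and $-d\pi$, so it lies in $Y'=\{p(X)\ne0\}$. Choose a compactly
supported function $\kappa$ on $Y'$ equal to $1$ near $C_\pi$ and let $\phi_t$ be the flow of
$c\kappa\,|p(X)|$, $c>0$. On the graph of $\pm d\pi$, it coincides with the lift of $F_{\pm ct}$,
because this lift preserves the graph. Hence, $\phi_t$ preserves~$C_\pi$. Its Hamiltonian exceeds
$Tr$ on $C_\pi$ when $c$ is large. By Proposition~\ref{horizontal} and~\eqref{final},
$$
\nu(R_T)\le 6(4n+1)+12=24n+18.
$$

Suppose now that $B=B_1\times B_2$ with $b_i=\dim B_i\ge 1$, and let $\pi_i:M\to B_i$ be the components
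of~$\pi$. Give $B$ a product metric and write its covectors as $\xi=(\xi_1,\xi_2)$.
Choose a function $\chi:[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$. The Hamiltonians
$$
a_1=|\xi|\,\chi\bigl(|\xi_2|^2/|\xi|^2\bigr)\qquad\text{and}\qquad a_2=|\xi|-a_1
$$
on $ST^*B$ commute, and $a_i$ vanishes near the set of covectors pulled back from~$B_i$.

The cone $C_\pi\subset T^*M$ is coisotropic, and its characteristic leaves are the components of the fibres
of the map $\rho:\pi^*\xi\mapsto\xi$. Extend $a_i\circ\rho$ from $C_\pi$ to a Hamiltonian $A_i$ on $Y$ that
vanishes near $C_{\pi_i}\subset C_\pi$. As $A_i$ is constant on the leaves, its flow preserves $C_\pi$
and covers the flow of $a_i$ there. Let $\phi_t$ be the product of the flows of $cA_1$ and~$cA_2$.
By~\eqref{comp}, its Hamiltonian equals $c(a_1+a_2)\circ\rho=c|\xi|$ on $C_\pi$, which exceeds $Tr$ for large~$c$.
Applying Proposition~\ref{vertical} to $\pi_1$ and $\pi_2$ and using~\eqref{final}, we get
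$$
\nu(R_T)\le 6(b_1+1)+6(b_2+1)+6(b_1+b_2+1)\le 12n+18.
$$

In either case, $\nu(R_T)\le 24n+18$ for all $T>0$. As explained in \S\ref{comparison},
this proves the theorem.\qed

\subsection{Products of Liouville manifolds}
Let $(W_i,\lambda_i)$, $i=1,2$, be as in Theorem~\ref{product}. Thus, $W_i$ is the completion of a compact
Liouville domain with boundary $(Z_i,\alpha_i)$. The complement of the skeleton of $W_i$ is
$(Z_i\times\R_+,s_i\alpha_i)$, and we extend the coordinate $s_i$ to the skeleton by zero.
The symplectisation of the ideal boundary $Y$ of $W_1\times W_2$ is the subset $\{s_1+s_2>0\}$ of the product.
So $Y$ is the union of the open sets $Y_i=\{s_i>0\}$.

Take a function $\chi:[0,\infty]\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty]$ and put
$$
a_1=s_1\,\chi(s_2/s_1),\qquad a_2=s_2\,\chi(s_1/s_2).
$$
These are smooth commuting Hamiltonians on $Y$, the support of $a_i$ is a compact subset of $Y_i$, and
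$a_1+a_2>0$. We choose $r=a_1+a_2$. Then
\begin{equation}
\label{split}
R_T\in\G(Y_1)\,\G(Y_2)\quad\text{ for all } T.
\end{equation}

Identify $Y_1$ with the slice $\{s_1=1\}=Z_1\times W_2$, which carries the contact form $\alpha_1+\lambda_2$.
A compactly supported function $u$ on $W_2$ defines a Hamiltonian on $Y_1$ equal to $u$ on this slice.
Its flow preserves the slice and covers the Hamiltonian flow of $u$ on~$W_2$.
In this way, compactly supported Hamiltonian isotopies of $W_2$ lift to $\G(Y_1)$.

Denote by $\Lambda_c$ the Liouville flow of $W_2$, parameterised so that $\Lambda_c^*\lambda_2=c\lambda_2$.
A {\it Darboux ball\/} is the image of the interior of a closed Euclidean ball, of any radius,
under a symplectic embedding of that closed ball.

\begin{lem}
\label{ball}
If $B\subset W_2$ is a Darboux ball, then $Z_1\times B$ is thin in~$Y$.
\end{lem}

\begin{proof}
Choose $z\in Z_2$ and $\tau>0$ such that the Reeb trajectory of $z$ does not return to $z$ in the time
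interval $(0,\tau]$. Let $\sigma_s$ be the flow of $\tau a_2$. On the invariant set $\{s_2>2s_1\}$, it acts on
the $Z_2$-coordinate as the Reeb flow for the time~$\tau s$. Given $\eta\in(0,1)$, there is a neighbourhood
$V\subset Z_2$ of $z$ that is displaced by the Reeb flow for all times in $[\tau\eta,\tau]$. It is therefore
enough to move $B$ into $V\times(2,\infty)\subset W_2$ by a compactly supported Hamiltonian isotopy.

Let $\iota$ be the embedding of a closed ball centred at the origin that defines~$B$. Since $W_2$ is connected,
we may assume after a Hamiltonian isotopy that $\iota(0)=(z,1)$. The maps
$$
\iota_t(x)=\Lambda_{1/t^2}\bigl(\iota(tx)\bigr),\qquad t\in(0,1],
$$
are symplectic embeddings of the same closed ball, and the image of $\iota_t$ lies in $V\times(2,\infty)$
for small~$t$. A path of symplectic embeddings of a closed ball extends to a compactly supported
Hamiltonian isotopy.
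\end{proof}

\begin{proof}[Proof of Theorem~\ref{product}]
By \eqref{split} and symmetry, it suffices to bound $\nu$ on $\G(Y_1)$. Choose Darboux balls
$B_1,\dots,B_k\subset W_2$ and functions $\chi_j:W_2\to[0,1]$ with compact supports in $B_j$ such that the
interiors of the sets $\{\chi_j=1\}$ cover the compact domain $D=\{s_2\le 1\}$.

Let $\psi\in\G(Y_1)$ be generated by a compactly supported Hamiltonian $K_t$, and choose $T>0$ such that
$K_t\le Ts_1$. For $c>1$, consider the functions
$$
u_j=T\,\chi_j\circ\Lambda_c^{-1}.
$$
The map $\Lambda_c$ conjugates the Hamiltonian flow of $(T/c)\chi_j$ to that of~$u_j$. As $c\to\infty$,
the former flow tends to the identity uniformly for times in $[-1,1]$. Hence, for large $c$, at every point
of $\Lambda_c(D)$ and for every $t\in[0,1]$, at least one summand in the Hamiltonian of the product of the
flows of $u_1,\dots,u_k$ equals~$T$. All the summands are non-negative.

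Take $c$ so large that, in addition, $K_t$ is supported in $Z_1\times\Lambda_c(D)$. Then $\psi$ is $\preceq$
the product of the lifts of these $k$ flows by~\eqref{mono}. The $j$-th lift belongs to
$\G(Z_1\times\Lambda_c(B_j))$, and $\Lambda_c(B_j)$ is again a Darboux ball. Lemma~\ref{ball} and
Proposition~\ref{thin} give $\nu(\psi)\le 6k$, where $k$ does not depend on~$\psi$.
\end{proof}

\subsection{Bi-invariant metrics}
\label{metrics}
A bi-invariant pseudo-metric on $\G$ is the same thing as a conjugation invariant pseudo-norm $\|\cdot\|$.
The latter is {\it compatible with the order\/} if $1\preceq\phi\preceq\psi$ implies $\|\phi\|\le\|\psi\|$.
The basic example is the oscillation norm of Colin and Sandon~\cite{CoSa}, which is compatible with the order
and non-degenerate on every orderable manifold.

A {\it homogeneous quasimorphism\/} is a function $\mu:\G\to\R$ such that $\mu(\phi^m)=m\mu(\phi)$ for all
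$m\in\Z$ and $|\mu(\phi\psi)-\mu(\phi)-\mu(\psi)|$ is bounded by a constant~$\Delta$. Such a function is
invariant under conjugation. It is {\it monotone\/} if $\phi\preceq\psi$ implies $\mu(\phi)\le\mu(\psi)$.

\begin{cor}
\label{bounded}
Let $Y$ be one of the contact manifolds in Theorems~\ref{main} and~\ref{product}. Then every conjugation
invariant pseudo-norm on $\G(Y)$ compatible with the order is bounded, and every monotone homogeneous
quasimorphism on $\G(Y)$ is zero.
\end{cor}

\begin{proof}
Fix a positive element $\theta$. By \eqref{dom}, every non-negative element has norm at most $k\|\theta\|$.
An arbitrary $\phi$ equals $(\phi R_T)R_T^{-1}$, where $\phi R_T$ and $R_T$ are non-negative for large~$T$.
So $\|\phi\|\le 2k\|\theta\|$. Similarly, $\mu(\phi)\le k\mu(\theta)+(k-1)\Delta$ for all $\phi$,
and a homogeneous function that is bounded above vanishes.
\end{proof}

Combined with \cite[Corollary~9.1]{ChNe}, this shows that for every $M$ as in Theorem~\ref{main} the
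oscillation norm on $\G(ST^*M)$ is non-degenerate and bounded.

\begin{exm}
For a closed manifold $N$ of positive dimension, the contact manifold $T^*N\times S^1$ is an open subset of
$ST^*(N\times S^1)$. Its compactly supported contact isotopies carry unbounded conjugation invariant norms
compatible with the order~\cite{Za,CoSa}. By Corollary~\ref{bounded}, none of them extends to such a norm on
the group of the closed manifold.\qed
\end{exm}

\begin{rem}
\label{weinstein}
The oscillation norm counts the positive and negative {\it embedded\/} pieces needed to represent a class.
Here an isotopy is embedded if the lifts of $\phi_s\phi_t^{-1}$, $s\ne t$, have no fixed points on $SY$.
If a Reeb flow $R_t$ has no closed orbits, then $\{R_t\}_{t\in[0,T]}$ is embedded for every $T$, and so the
oscillation norm is bounded. Thus, the Weinstein conjecture holds on $Y$ whenever this norm is unbounded.
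It also holds whenever $Y$ is not orderable, by a theorem of Albers, Fuchs, and Merry~\cite{AlFuMe}.
Corollary~\ref{bounded} shows that these two cases do not exhaust all closed contact manifolds.
\end{rem}

\subsection{Positive loops}
\label{loops}

\begin{prop}
\label{noloops}
A boundedly dominated orderable contact manifold has no positive loops of contactomorphisms,
whether or not they are contractible.
\end{prop}

\begin{proof}
The class $\theta$ of a positive loop is a positive central element of~$\G$. Applying \eqref{dom} to
$\phi=\theta^{k+1}$, we obtain $\theta^{k+1}\preceq\theta^k$, that is, $\theta\preceq 1$.
Then $1\preceq R_\delta\preceq\theta\preceq 1$ for all small $\delta>0$, so $\preceq$ is not a partial order.
\end{proof}

\begin{exm}
\label{zoll}
If $M$ carries a Riemann metric with periodic geodesic flow, then this flow is a positive loop on the
orderable manifold $ST^*M$. Hence, $ST^*M$ is not boundedly dominated. The Hopf fibration $S^3\to S^2$
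shows that the base in Theorem~\ref{main} cannot be arbitrary.\qed
\end{exm}

\begin{cor}
Let $W_1$ and $W_2$ be as in Theorem~\ref{product} and suppose that both have non-zero symplectic homology
over $\Z/2$. Then the ideal boundary of $W_1\times W_2$ has no positive loops of contactomorphisms.
In particular, none of its contact forms has a periodic Reeb flow.
\end{cor}

\begin{proof}
The symplectic homology of the product is the tensor product of those of the factors~\cite{Oa}, so it is
non-zero. The boundary of a Liouville domain with non-zero symplectic homology is orderable by a theorem of
Chantraine, Colin, and Dimitroglou Rizell~\cite{ChCoDi}. The claim now follows from Theorem~\ref{product}
and Proposition~\ref{noloops}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ag}
I.~Agol, {\it The virtual Haken conjecture}, with an appendix by I.~Agol, D.~Groves, and J.~Manning,
Doc. Math. {\bf 18} (2013), 1045--1087.
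\bibitem{AlFuMe}
P.~Albers, U.~Fuchs, W.~J.~Merry, {\it Orderability and the Weinstein conjecture},
Compos. Math. {\bf 151} (2015), 2251--2272.
\bibitem{AlAr}
S.~Allais, P.-A.~Arlove, {\it Spectral selectors and contact orderability},
Preprint {\tt arXiv:2309.10578}.
\bibitem{BaLuRe}
A.~Bartels, W.~L\"uck, H.~Reich, {\it Equivariant covers for hyperbolic groups},
Geom. Topol. {\bf 12} (2008), 1799--1882.
\bibitem{BoZa}
M.~S.~Borman, F.~Zapolsky, {\it Quasimorphisms on contactomorphism groups and contact rigidity},
Geom. Topol. {\bf 19} (2015), 365--411.
\bibitem{BuIvPo}
D.~Burago, S.~Ivanov, L.~Polterovich, {\it Conjugation-invariant norms on groups of geometric origin},
Groups of diffeomorphisms, Adv. Stud. Pure Math. {\bf 52}, Math. Soc. Japan, Tokyo (2008), 221--250.
\bibitem{ChCoDi}
B.~Chantraine, V.~Colin, G.~Dimitroglou Rizell, {\it Positive Legendrian isotopies and Floer theory},
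Ann. Inst. Fourier (Grenoble) {\bf 69} (2019), 1679--1737.
\bibitem{ChNe}
V.~Chernov, S.~Nemirovski, {\it Non-negative Legendrian isotopy in $ST^*M$},
Geom. Topol. {\bf 14} (2010), 611--626.
\bibitem{CoSa}
V.~Colin, S.~Sandon, {\it The discriminant and oscillation lengths for contact and Legendrian isotopies},
J. Eur. Math. Soc. {\bf 17} (2015), 1657--1685.
\bibitem{ElKiPo}
Y.~Eliashberg, S.~S.~Kim, L.~Polterovich,
{\it Geometry of contact transformations and domains\/{\rm :} orderability versus squeezing},
Geom. Topol. {\bf 10} (2006), 1635--1747.
\bibitem{ElPo}
Y.~Eliashberg, L.~Polterovich, {\it Partially ordered groups and geometry of contact transformations},
Geom. Funct. Anal. {\bf 10} (2000), 1448--1476.
\bibitem{FrPoRo}
M.~Fraser, L.~Polterovich, D.~Rosen, {\it On Sandon-type metrics for contactomorphism groups},
Ann. Math. Qu\'e. {\bf 42} (2018), 191--214.
\bibitem{Gi}
A.~B.~Givental, {\it Nonlinear generalization of the Maslov index},
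Adv. Soviet Math. {\bf 1}, Amer. Math. Soc., Providence, RI (1990), 71--103.
\bibitem{HeSh}
J.~Hedicke, E.~Shelukhin, {\it Non-orderability and the contact Hofer norm},
Preprint {\tt arXiv:2411.19887}.
\bibitem{HuWa}
W.~Hurewicz, H.~Wallman, {\it Dimension theory}, Princeton University Press, Princeton, NJ, 1941.
\bibitem{KaRu}
D.~Kasprowski, H.~R\"uping, {\it Long and thin covers for flow spaces},
Groups Geom. Dyn. {\bf 11} (2017), 1201--1229.
\bibitem{Oa}
A.~Oancea, {\it The K\"unneth formula in Floer homology for manifolds with restricted contact type boundary},
Math. Ann. {\bf 334} (2006), 65--89.
\bibitem{Sa}
S.~Sandon, {\it An integer-valued bi-invariant metric on the group of contactomorphisms of $\R^{2n}\times S^1$},
J. Topol. Anal. {\bf 2} (2010), 327--339.
\bibitem{Za}
F.~Zapolsky, {\it Geometry of contactomorphism groups, contact rigidity, and contact dynamics in jet spaces},
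Int. Math. Res. Not. (2013), no.~20, 4687--4711.
\end{thebibliography}
\end{document}
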